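# The two-dimensional Contou-Carrère symbol and its reciprocity laws, by differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osipov and Zhu proved two principal theorems about the two-dimensional Contou-Carrère symbol: an explicit formula over $\mathbb Q$-algebras, and the reciprocity laws on an algebraic surface. We give short proofs of both at full strength. Invariance under two vector fields determines the derivative of the symbol over every ring, and integrating this derivative gives the explicit formula. The same derivative, computed modulo $p^N$ in characteristic $p$, reduces the reciprocity laws to the residue theorem and Weil reciprocity on curves.

## 1. Statements and previous work

### 1.1. Notation

Rings are commutative. For a ring $S$ put $L(S)=S((u))((t))$. Write $df=\partial_uf\,du+\partial_tf\,dt$, and let $\operatorname{Res}$ denote the coefficient of $\frac{du}{u}\wedge\frac{dt}{t}$ in a $2$-form.

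We use the notation of [OZ16]. A unit of $L(S)$ is written
$$f=f_0\,u^{\nu_2(f)}t^{\nu_1(f)}f_-f_+ .$$
Here $f_0\in S^*$, the $\nu_i(f)$ are locally constant integers on $\operatorname{Spec}S$, the element $f_+-1$ lies in $uS[[u]]+tS((u))[[t]]$, and $f_--1$ is a nilpotent element of $u^{-1}S[u^{-1}]+t^{-1}S((u))[t^{-1}]$. Put
$$\nu(f,g)=\nu_2(f)\nu_1(g)-\nu_2(g)\nu_1(f),$$
$$A=\nu(f,g)\nu(f,h)+\nu(g,h)\nu(g,f)+\nu(h,f)\nu(h,g)+\nu(f,g)\nu(f,h)\nu(g,h).$$

### 1.2. The symbol

Let $O_n=t^nS((u))[[t]]$. Consider the $S$-linear operators $T$ on $L(S)$ such that:

- each $TO_n$ lies in some $O_m$, and each $O_m$ contains some $TO_n$;
- the maps induced between subquotients $O_n/O_{n'}$ are $u$-adically continuous.

They form a ring, which contains $\partial_u$, $\partial_t$ and all multiplications. Its unit group is $\mathrm{GL}_{\infty,\infty}(S)$.

Given a lattice $M\subset L(S)$, for example $M=O_0$, Osipov and Zhu construct a central extension $g\mapsto\mathcal Det(M\mid gM)$ of this group by the Picard groupoid of graded lines [OZ16, §5.2]. The **two-dimensional Contou-Carrère symbol** is its triple commutator
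$$(f,g,h)=C_3(f,g,h)\in S^*,\qquad f,g,h\in L(S)^*.$$

We use only the following three properties.

**(S1)** The symbol is functorial in $S$, trimultiplicative and antisymmetric.

**(S2)** It is invariant under the $S$-algebra automorphisms of $L(S)$ that lie in $\mathrm{GL}_{\infty,\infty}(S)$.

**(S3)** Over a field it is the tame symbol $(-1)^Af_0^{\nu(g,h)}g_0^{\nu(h,f)}h_0^{\nu(f,g)}$.

Property (S1) is formal for the triple commutator of a functorial extension [OZ11, §2E]. Property (S3) is [OZ11, Theorem 4.11].

Property (S2) is the invariance of a commutator under conjugation. Indeed, such an automorphism $\sigma$ carries $fM$ to $\sigma(f)\sigma M$. By transport of structure, $C_3(f,g,h)$ computed with $M$ equals $C_3(\sigma f,\sigma g,\sigma h)$ computed with $\sigma M$. An object of the torsor $\mathcal Det(M\mid\sigma M)$ exists locally on $\operatorname{Spec}S$ and identifies the two extensions. Hence their commutators agree [OZ11, Corollary 2.19].

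### 1.3. The theorems

**Theorem A** ([OZ16, Theorem 5.9]). *Let $S$ be a $\mathbb Q$-algebra and $f,g,h\in L(S)^*$.*

1. *If $f=f_-f_+$, then $(f,g,h)=\exp\operatorname{Res}\left(\log f\,\frac{dg}{g}\wedge\frac{dh}{h}\right)$.*
2. *If $a\in S^*$, then $(a,g,h)=a^{\nu(g,h)}$.*
3. *If $f,g,h$ are monomials $u^jt^i$, then $(f,g,h)=(-1)^A$.*

Now let $X$ be a smooth connected surface over a perfect field $k$, and let $R$ be a finite local $k$-algebra. For a closed point $x$, let $K_x$ be the localization of $\hat{\mathcal O}_x$ at $\mathcal O_x\setminus0$. For an irreducible curve $C$, let $K_C$ be the completion of $k(X)$ along $C$.

A *branch* of $C$ at $x$ is a point $y$ over $x$ on the normalization of $C$. It determines a height one prime of $\hat{\mathcal O}_x$. The completion $K_y$ of $\operatorname{Frac}\hat{\mathcal O}_x$ at this prime contains $K_x$ and $K_C$. Local parameters identify $K_y$ with $L(k(y))$; we review this in §4. We obtain symbols
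$$(f,g,h)_y\in(k(y)\otimes_kR)^*,\qquad (f,g,h)_{x,C}=\prod_y\operatorname{Nm}_{k(y)/k(x)}(f,g,h)_y,$$
where $y$ runs over the branches of $C$ at $x$.

**Theorem B** ([OZ16, Theorem 6.1]).

1. *For a closed point $x$ and $f,g,h\in(K_x\otimes_kR)^*$,*
$$\prod_{C\ni x}(f,g,h)_{x,C}=1.$$
2. *For a projective irreducible curve $C\subset X$ and $f,g,h\in(K_C\otimes_kR)^*$,*
$$\prod_{x\in C}\operatorname{Nm}_{k(x)/k}(f,g,h)_{x,C}=1.$$

*In each product only finitely many factors differ from $1$.*

### 1.4. Previous proofs

The proof of Theorem A in [OZ16] uses the ind-scheme structure of the double loop group and automatic continuity of its characters. It then classifies invariant trilinear forms by a case analysis on monomials and computes several commutators.

Gorchinskiy and Osipov [GO15] proved the formula in all dimensions for the $K$-theoretic symbol, using tangent spaces to Milnor $K$-groups and a theory of thick ind-cones. Levashev [Le26] showed that invariance under continuous automorphisms characterizes the symbol in all dimensions, up to a power and a sign. His hypotheses are weaker than ours, and his proof extends the monomial analysis of [OZ16].

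Theorem B is proved in [OZ16] by trivializing categorical central extensions with adelic complexes. That paper also outlines a $K$-theoretic proof of part (2). Braunling, Groechenig and Wolfson [BGW21] proved reciprocity in all dimensions using $K$-theory spectra. Musicantov and Yom Din [MY17] gave a short proof of an abstract reciprocity law for such spectra. To deduce Theorem B from a $K$-theoretic law, one must also identify the boundary maps with the symbol, as in [OZ16, §7].

### 1.5. What is new

The theorems are those of Osipov and Zhu. Our contribution is the proof, which rests on two steps.

- **Proposition 2** computes the derivative of the symbol from two applications of (S2) to vector fields with arbitrary poles. It needs no ind-schemes, no continuity of the symbol and no classification of trilinear forms.
- **Lemma 5** deduces a product formula for symbols from one for tame symbols and one for residues. It works in every characteristic and also proves finiteness of the product. It replaces the adelic and $K$-theoretic arguments.

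Several ideas are borrowed. Determining the symbol by its invariance comes from [OZ16], and passing to its derivative appears in [GO15]. Lifting to characteristic zero goes back to Witt; for the one-dimensional symbol see [Pá10]. Proving the law at a point by blowing up is Parshin's idea for the tame symbol, as reported in the introduction of [OZ11].

From [OZ16] we take only the definitions and constructions needed to state the theorems. No reciprocity law on a surface is assumed. Besides (S1)–(S3) and basic algebraic geometry, we use these classical results.

- On a smooth projective curve over an algebraically closed field, the residues of a rational $1$-form sum to zero, principal divisors have degree zero, and the tame symbols of two nonzero functions have product $1$ (Weil reciprocity) [Se, II.3, II.7, III.4].
- In characteristic $p$, such a curve lifts to a smooth projective curve over the Witt vectors [SGA1, III, 7.3–7.4].
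- A curve on a smooth surface acquires a total transform with strict normal crossings after finitely many point blow-ups [St, Tag 0BIC].

## 2. The derivative of the symbol

Let $\varepsilon^2=0$. For $\alpha\in L(S)$ and $g,h\in L(S)^*$, define $\varphi(\alpha;g,h)\in S$ by
$$(1+\varepsilon\alpha,\,g,\,h)=1+\varepsilon\varphi(\alpha;g,h).$$
By (S1), $\varphi$ is functorial in $S$, antisymmetric in $g,h$, and additive in $\alpha$. The substitutions $\varepsilon\mapsto c\varepsilon$, for $c\in S$, show that it is $S$-linear in $\alpha$.

**Lemma 1.** *For $f,g,h\in L(S)^*$ and $\alpha,\beta,\gamma\in L(S)$,*
$$\frac{\bigl(f(1+\varepsilon\alpha),\,g(1+\varepsilon\beta),\,h(1+\varepsilon\gamma)\bigr)}{(f,g,h)}
=1+\varepsilon\bigl[\varphi(\alpha;g,h)+\varphi(\beta;h,f)+\varphi(\gamma;f,g)\bigr].$$

*Proof.* Work over $S[\varepsilon_1,\varepsilon_2,\varepsilon_3]/(\varepsilon_1,\varepsilon_2,\varepsilon_3)^2$, with $\varepsilon_i$ in the $i$-th argument. The quotient has the form $1+\sum c_i\varepsilon_i$. Setting two of the variables to zero identifies each $c_i$. Now set all three equal to $\varepsilon$. ∎

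**Proposition 2.** *Over every ring $S$,*
$$\varphi(\alpha;g,h)=\operatorname{Res}\Bigl(\alpha\,\frac{dg}{g}\wedge\frac{dh}{h}\Bigr).$$

*Proof.* For any $\xi\in L(S)\partial_u+L(S)\partial_t$, the operator $1+\varepsilon\xi$ is an algebra automorphism of $L(S[\varepsilon])$. It lies in $\mathrm{GL}_{\infty,\infty}(S[\varepsilon])$, with inverse $1-\varepsilon\xi$. So (S2) and Lemma 1 give
$$\varphi(\xi f/f;g,h)+\varphi(\xi g/g;h,f)+\varphi(\xi h/h;f,g)=0.\tag{1}$$

Put $\lambda(\alpha)=\varphi(\alpha;u,t)$. For a unit $g$, write $g_u=u\partial_ug/g$ and $g_t=t\partial_tg/g$.

Applying (1) to $\xi=\alpha t\partial_t$ and the triple $(u,t,h)$ gives
$$\varphi(\alpha;u,h)=\lambda(\alpha h_t).$$
Applying it to $\xi=\alpha u\partial_u$ and the triple $(u,g,h)$ then gives
$$\varphi(\alpha;g,h)=\varphi(\alpha g_u;u,h)-\varphi(\alpha h_u;u,g)=\lambda\bigl(\alpha(g_uh_t-g_th_u)\bigr).\tag{2}$$
Since $\frac{dg}{g}\wedge\frac{dh}{h}=(g_uh_t-g_th_u)\frac{du}{u}\wedge\frac{dt}{t}$, it remains to show that $\lambda(\alpha)$ is the constant term of $\alpha$.

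*Constants.* By (S3), $(z,u,t)=z$ over the field $\mathbb Q(z)$, hence over its subring $\mathbb Z[z^{\pm1}]$. Specializing $z$ to $1+\varepsilon$ gives $\lambda(1)=1$.

*Derivatives.* Let $\beta\in L(S)$ and work over $S[\varepsilon,\delta]/(\varepsilon^2,\delta^2)$. Formula (2), over the base rings $S[\varepsilon]$ and $S[\delta]$ respectively, gives
$$(1+\delta\beta,\,1+\varepsilon,\,t)=1,\qquad (1+\varepsilon,\,1+\delta\beta,\,t)=1+\varepsilon\delta\,\lambda(u\partial_u\beta).$$
By antisymmetry, $\lambda(u\partial_u\beta)=0$. Taking $u$ as the third argument gives $\lambda(t\partial_t\beta)=0$.

Over a $\mathbb Q$-algebra, termwise integration writes every series as its constant term plus $u\partial_u\beta+t\partial_t\gamma$. This proves the claim in that case.

For general $S$, replace the nonzero coefficients of $\alpha$ by indeterminates $X_{ij}$. The claim for this series holds over $\mathbb Q[X_{ij}]$, hence over the subring $\mathbb Z[X_{ij}]$. Specialize to $S$. ∎

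Let $\theta$ be a derivation of $S$, acting on $L(S)$ coefficientwise. Put
$$\omega_\theta(f,g,h)=\frac{\theta f\;dg\wedge dh+\theta g\;dh\wedge df+\theta h\;df\wedge dg}{fgh}.$$

**Corollary 3.** *For $P=(f,g,h)$ we have*
$$\theta P/P=\operatorname{Res}\omega_\theta(f,g,h).\tag{3}$$

*Proof.* Apply functoriality to the homomorphism $S\to S[\varepsilon]$, $a\mapsto a+\varepsilon\theta a$. Then use Lemma 1 and Proposition 2. ∎

## 3. Proof of Theorem A

Splitting $S$ into a finite product, we may assume that the exponents $\nu_i$ of $f,g,h$ are constant.

**Part (1).** Put
$$f^z=\exp(z\log f_-)\exp(z\log f_+)\in L(S[z])^*.$$
The first factor is a finite sum, and the second converges in $S[z]((u))[[t]]$. Let
$$P(z)=(f^z,g,h)\in S[z],\qquad c=\operatorname{Res}\Bigl(\log f\,\frac{dg}g\wedge\frac{dh}h\Bigr).$$
Formula (3) with $\theta=d/dz$ gives $P'=cP$, and $P(0)=1$. Hence $P=\sum c^nz^n/n!$. Since $P$ is a polynomial, $c$ is nilpotent. Now set $z=1$.

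**Part (2).** We have
$$\frac{dg}{g}=\nu_2(g)\frac{du}u+\nu_1(g)\frac{dt}t+d\log(g_-g_+),$$
and likewise for $h$. The wedge of an exact form and a closed form is exact, so it has residue zero. Therefore $\operatorname{Res}(\frac{dg}g\wedge\frac{dh}h)=\nu(g,h)$.

For $P(z)=(z,g,h)\in S[z^{\pm1}]$, formula (3) now gives $zP'=\nu(g,h)P$, and $P(1)=1$. Comparing coefficients yields $P=z^{\nu(g,h)}$. Set $z=a$.

**Part (3).** This follows by functoriality from (S3) over $\mathbb Q$. ∎

**Remark.** For rings with nilpotent nilradical, [OZ16, §3.4] also defines the symbol by an explicit product, which extends the formulas of Theorem A functorially. Every such extension agrees with $C_3$ on local Artinian rings, so Theorem B covers that definition too.

To see this, we use the universal-coefficient argument of that section. Let the maximal ideal satisfy $\mathfrak m^N=0$. Replace the nonzero coefficients of $f,g,h$ by indeterminates over $\mathbb Z$. In each series, order the terms by the power of $t$ and then of $u$, and invert the indeterminate standing for the first unit coefficient. Divide by $I^N$, where $I$ is generated by the indeterminates preceding these three. The three series are units over the resulting ring $S$. This ring maps to the given one and embeds in $S\otimes\mathbb Q$, where the two symbols agree by Theorem A.

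## 4. Local parameters and extension of scalars

This section records the standard compatibilities of the fields $K_y$.

Let $y$ be a branch of $C$ at $x$, let $Y$ be the normalization of $C$, and put $F=k(Y)$. Give $k(y)((u))[[t]]$ the product of the $u$-adic topologies. A *chart* at $y$ is a continuous $k$-homomorphism
$$\iota:\hat{\mathcal O}_x\to k(y)((u))[[t]]$$
with two properties:

- modulo $t$, it is the natural map $\hat{\mathcal O}_x\to\hat{\mathcal O}_{Y,y}=k(y)[[u]]$, for some uniformizer $u$;
- it sends a local equation of $C$ to an element of $t$-order one.

A chart extends to an isomorphism $K_y\cong L(k(y))$, because it identifies the residue fields and preserves uniformizers. These are the identifications used to define $(f,g,h)_y$.

**Lemma 4.**

(a) *Fix a $k$-isomorphism of valued fields $K_C\cong F((t))$ inducing the identity on $F$, as provided by Cohen's theorem. Fix a uniformizer $u$ at $y$. Then the coefficientwise expansion $j:K_C\to L(k(y))$ is induced by a chart.*

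(b) *The symbol $(f,g,h)_y$ does not depend on the chart.*

*Proof.* (a) Let $v,w$ be regular parameters of $\mathcal O_x$. Then $j(v),j(w)\in uk(y)[[u]]+tk(y)((u))[[t]]$. Substituting them defines a continuous homomorphism $\iota$ on $\hat{\mathcal O}_x=k(x)[[v,w]]$.

The restrictions of $\iota$ and $j$ to $\mathcal O_x$ agree on $k[v,w]$ and agree modulo $t$. Since $\mathcal O_x$ is formally unramified over $k[v,w]$, they are equal. So $\iota$ is a chart. It induces $j$ because $k(X)$ is dense in $K_C$.

(b) Choose $v\in\mathfrak m_x$ not vanishing identically on $C$. Each chart makes $\mathfrak m_{K_y}^n/\mathfrak m_{K_y}^{n'}$ a finite-dimensional Hausdorff topological vector space over the complete field $k((v))$. There is only one such topology. So the transition between two charts preserves the $O_n$ and is a homeomorphism on their subquotients.

The transition also fixes $k(y)$, which is the algebraic closure of $k$ in $L(k(y))$ and maps isomorphically to the last residue field. Hence (S2) applies after tensoring with $R$. ∎

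**Reduction to algebraically closed $k$.** The branches of $X_{\bar k}$ above $y$ correspond to the $k$-embeddings $\tau:k(y)\to\bar k$. Applying $\tau$ to the coefficients of $\iota(v)$ and $\iota(w)$ gives a chart at the corresponding branch. By functoriality, the symbol there is $(\tau\otimes1)(f,g,h)_y$. Norms are products of these conjugates.

Thus the product in B(2) is the product of the corresponding products over the components of $C_{\bar k}$. After an embedding $k(x)\to\bar k$, the product in B(1) is the product at the corresponding point of $X_{\bar k}$. Finally, $\bar k\otimes_kR$ is a finite product of finite local $\bar k$-algebras, which can be treated separately.

So it suffices to prove Theorem B, including finiteness, for algebraically closed $k$. **We assume this from now on.** All norms then disappear.

## 5. A criterion for product formulas

Let $m_1,\dots,m_r$ generate the maximal ideal $\mathfrak m$ of $R$, and choose $N\ge1$ with $\mathfrak m^N=0$. Put $\Lambda=k$ in characteristic zero. In characteristic $p$, let $W$ be the ring of Witt vectors of $k$ and put $\Lambda=W/p^N$. For the rest of the paper set
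$$S=\Lambda[s_1,\dots,s_r]/(s_1,\dots,s_r)^N,\qquad \theta=\sum_i s_i\frac{\partial}{\partial s_i}.$$

The ring $S$ is local Artinian with residue field $k$. Reduction $\Lambda\to k$ and $s_i\mapsto m_i$ define a surjection $\pi:S\to R$ with nilpotent kernel. We will repeatedly use that units lift to units along a surjection with nilpotent kernel.

**Lemma 5.** *Let $f_i,g_i,h_i\in L(S)^*$ be a family of triples such that:*

(i) *the tame symbols of their reductions to $L(k)$ are almost all $1$ and have product $1$;*

(ii) *the residues $\operatorname{Res}\omega_\theta(f_i,g_i,h_i)$ are almost all $0$ and have sum $0$.*

*Then the symbols of their images in $L(R)$ are almost all $1$ and have product $1$.*

*Proof.* We first show that if $P\in S$ has image $1$ in $k$ and $\theta P=0$, then $\pi(P)=1$. Let $c\in\Lambda$ be the coefficient in $P$ of a monomial of degree $n$, where $0<n<N$. Then $nc=0$. Since $n\ne0$ in $\Lambda$, the element $c$ is not a unit, so its image in $k$ is zero. Only the constant term of $P$ survives under $\pi$, and $\pi(P)=1$.

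Put $P_i=(f_i,g_i,h_i)\in S^*$. Let $J$ be the finite set of indices at which the tame symbol or the residue is nontrivial. By (S3) and (3), the first paragraph applies to each $P_i$ with $i\notin J$, and also to $\prod_{i\in J}P_i$. By functoriality, the $\pi(P_i)$ are the symbols over $R$. ∎

To verify (ii), we need the residue theorem with coefficients in $\Lambda$.

**Lemma 6.** *Let $Y$ be a smooth connected projective curve over $k$, with function field $F$. There are a $\Lambda$-algebra $B$ with $B\otimes_\Lambda k=F$ and $\Lambda$-homomorphisms $e_y:B\to\Lambda((u))$, one for each closed point $y\in Y$, such that:*

- *$e_y$ lifts the Laurent expansion of $F$ in a uniformizer at $y$;*
- *for $\alpha,\beta\in B$, the residues of the forms $e_y(\alpha)\,de_y(\beta)$ are almost all $0$ and have sum $0$.*

*Proof.* In characteristic zero take $B=F$ and use the residue theorem.

In characteristic $p$, lift $Y$ to a smooth projective curve $\mathcal Y$ over $W$. Let $B$ be the local ring of $\mathcal Y_\Lambda$ at its generic point. For each $y$, choose $u_y\in\mathcal O_{\mathcal Y,y}$ lifting a uniformizer. Then $\hat{\mathcal O}_{\mathcal Y,y}=W[[u_y]]$, and $u_y=0$ defines a section $\sigma_y$ through $y$. Series that are nonzero modulo $p$ are units of $\Lambda((u))$, so expansion in $u_y$ defines $e_y$.

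The form $\eta=\alpha\,d\beta$ is regular on $\mathcal Y_\Lambda$ outside a finite nonempty set $\Sigma$, so its residues vanish outside $\Sigma$. Put
$$D=\sum_{y\in\Sigma}\sigma_y,\qquad \mathcal E=\Omega^1_{\mathcal Y/W}(nD).$$
For large $n$, the form $\eta$ is a global section of $\mathcal E/p^N\mathcal E$, and $H^1(\mathcal Y,\mathcal E)=0$ because $D$ is ample. Hence $\eta$ lifts to a global section $\tilde\eta$ of $\mathcal E$.

On the generic fibre, $\tilde\eta$ has poles only at the points $\sigma_y$ with $y\in\Sigma$. Its residues there lie in $W$ and reduce to those of $\eta$. They sum to zero by the residue theorem in characteristic zero. ∎

## 6. The law along a curve

We prove Theorem B(2). Let $Y$ be the normalization of $C$ and $F=k(Y)$. Identify $K_C$ with $F((t))$, and choose $B$ and $e_y$ as in Lemma 6.

Lift the units $f,g,h$ of $K_C\otimes_kR=(F\otimes_kR)((t))$ to units of $(B\otimes_\Lambda S)((t))$, keeping their names. Applying $e_y$ gives a triple in $L(S)^*$ for each $y\in Y$. By Lemma 4, its image in $L(R)$ has symbol $(f,g,h)_y$. We check the hypotheses of Lemma 5.

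**(i)** The group $F((t))^*$ is generated by $F^*$, $t$ and $1+tF[[t]]$, so it suffices to consider triples of such elements. Up to order, only two kinds can have nontrivial tame symbol. For $\alpha,\beta\in F^*$ of orders $m,n$ at $y$, property (S3) gives
$$(\alpha,\beta,t)_y=(-1)^{mn}\frac{\alpha^n}{\beta^m}(y),\qquad (\alpha,t,t)_y=(-1)^m.$$
Both are almost always $1$. Their products over $y$ equal $1$, by Weil reciprocity and by $\deg\operatorname{div}\alpha=0$ respectively.

**(ii)** Write $g=\sum\alpha_it^i$ and $h=\sum\beta_jt^j$. After expansion at any $y$,
$$dg\wedge dh=\sum_{i,j}t^{i+j}\,(j\beta_j\,d\alpha_i-i\alpha_i\,d\beta_j)\wedge\frac{dt}{t}.$$
The factor $\theta f/(fgh)$ lies in $(B\otimes_\Lambda S)((t))$, and the other two terms of $\omega_\theta$ have the same form. Hence the coefficient of $dt/t$ in $\omega_\theta$ is a finite sum of forms $\alpha\,d\beta$, with $\alpha,\beta\in B\otimes_\Lambda S$ independent of $y$. Lemma 6, extended $S$-linearly, gives (ii).

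Lemma 5 now proves B(2), including finiteness. ∎

## 7. The law at a point

We prove Theorem B(1). Choose a nonzero $q\in\mathcal O_x$ such that $f,g,h$ are units of $\hat{\mathcal O}_x[1/q]\otimes_kR$.

**Finiteness.** Suppose that a branch $y$ at $x$ does not lie on the curve $q=0$. In a chart at $y$, the elements $f,g,h$ are units of $R((u))[[t]]$. Lift them to units of $S((u))[[t]]$. The tame symbol is $1$ because all $\nu_1$ vanish. The residue of $\omega_\theta$ is $0$ because this form has no pole in $t$. So $(f,g,h)_y=1$ by Lemma 5.

The product $\Pi(x)=\prod_y(f,g,h)_y$, over all branches of all curves at $x$, is therefore finite.

By embedded resolution, finitely many point blow-ups make $q$ a unit times a monomial in regular parameters at every point over $x$. We prove $\Pi(x)=1$ by induction on the least number of blow-ups needed.

**Normal crossings.** If no blow-up is needed, there are regular parameters $v,w\in\mathcal O_x$ such that $f,g,h$ are units of $R[[v,w]][1/vw]$. Only the two coordinate axes contribute. They have charts
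$$(v,w)\mapsto(u,t)\qquad\text{and}\qquad(v,w)\mapsto(t,u).$$
Lift $f,g,h$ to units of $S[[v,w]][1/vw]$. We check the hypotheses of Lemma 5 for the two resulting triples.

(i) A unit of $k[[v,w]][1/vw]$ has the form $cv^iw^j(1+\rho)$, with $c\in k^*$ and $\rho\in(v,w)k[[v,w]]$. Its leading coefficient is $c$ in both charts. Changing charts negates every $\nu(\cdot,\cdot)$ and preserves the parity of $A$. So the two tame symbols are mutually inverse.

(ii) Write $\omega_\theta=\sum c_{ij}v^iw^j\,dv\wedge dw$. The two residues are $c_{-1,-1}$ and $-c_{-1,-1}$.

Hence $\Pi(x)=1$.

**Induction step.** Blow up $x$, and let $E\cong\mathbb P^1$ be the exceptional curve. Since $\mathfrak m_x$ generates the ideal of $E$, there are natural maps $K_x\to K_E$ and $K_x\to K_{x'}$ for each closed point $x'\in E$. They induce the same map to the field of the branch of $E$ at $x'$. Indeed, the two composites agree on $\mathcal O_x$, and both send $\mathfrak m_x^n\hat{\mathcal O}_x$ to elements of valuation at least $n$.

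At each $x'\in E$, the function $q$ needs fewer blow-ups. So $\Pi(x')=1$ by induction.

The branches at points of $E$ are the branches of $E$ itself and the strict transforms of the branches at $x$, each occurring once. Composing a chart of a strict transform with $\hat{\mathcal O}_x\to\hat{\mathcal O}_{x'}$ gives a chart of the original branch, because the blow-up is an isomorphism at the generic point of the curve. The two symbols are therefore equal. Consequently
$$1=\prod_{x'\in E}\Pi(x')=\Pi(x)\cdot\prod_{x'\in E}(f,g,h)_{x',E}.$$
By §6, applied to $E$, the last product is finite and equals $1$. Hence $\Pi(x)=1$. This completes the proof of Theorem B. ∎

## References

[BGW21] O. Braunling, M. Groechenig, J. Wolfson, *A generalized Contou-Carrère symbol and its reciprocity laws in higher dimensions*, Trans. Amer. Math. Soc. Ser. B 8 (2021), 679–753. arXiv:1410.3451.

[GO15] S. Gorchinskiy, D. Osipov, *A higher-dimensional Contou-Carrère symbol: local theory*, Sb. Math. 206 (2015). arXiv:1505.03829.

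[Le26] V. Levashev, *Polymultiplicative maps associated with the algebra of iterated Laurent series and the higher-dimensional Contou-Carrère symbol*, Mat. Sb. 217, no. 4 (2026), 106–136. arXiv:2601.10335.

[MY17] E. Musicantov, A. Yom Din, *Reciprocity laws and $K$-theory*, Ann. K-Theory 2 (2017), 27–46. arXiv:1410.5391.

[OZ11] D. Osipov, X. Zhu, *A categorical proof of the Parshin reciprocity laws on algebraic surfaces*, Algebra & Number Theory 5 (2011), 289–337. arXiv:1002.4848.

[OZ16] D. Osipov, X. Zhu, *The two-dimensional Contou-Carrère symbol and reciprocity laws*, J. Algebraic Geom. 25 (2016), 703–774. arXiv:1305.6032.

[Pá10] A. Pál, *On the kernel and the image of the rigid analytic regulator in positive characteristic*, Publ. Res. Inst. Math. Sci. 46 (2010). arXiv:0912.3115.

[Se] J.-P. Serre, *Groupes algébriques et corps de classes*, Hermann, Paris, 1959.

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.

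[St] The Stacks Project Authors, *The Stacks Project*, chapter "Resolution of Surfaces", section "Embedded resolution".
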